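\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mnq}{\mathcal{M}_{n,q}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\glnq}{\mathrm{GL}_n(\mathbb{F}_q)}

\numberwithin{equation}{section}

\title{A short proof of the equidistribution of high traces of random matrices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky and Kovaleva proved that, for a uniformly random $g\in\glnq$, the trace of $g^k$ becomes uniform on $\FF_q$ whenever $\log k=o(n^2)$. We give a short, self-contained proof of this theorem. It uses a double count, a recurrence, Parseval's identity and a divisibility argument of Erd\H{o}s. It needs neither the Riemann hypothesis for curves, nor the Montgomery--Vaughan decomposition, nor cyclotomic polynomials, nor the formula for the number of matrices with a given characteristic polynomial.

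The same argument gives the accompanying estimate for character sums modulo $T^{k+1}$, with a term $\log n$ removed from the known bound.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $g$ is a uniformly distributed element of $\glnq$. Gorodetsky and Rodgers \cite[Thm.~1.1]{GR} proved that $\Tr(g^k)$ is asymptotically uniform on $\FF_q$ for $k$ coprime to $q$ and at most $c_qn$. Gorodetsky and Kovaleva \cite[Thm.~1.1]{GK} extended this to all $k$ with $\log k=o(n^2)$. Our purpose is to give a simpler proof of their theorem.

For a random variable $X$ with values in $\FF_q$, put
\[ \Delta(X):=\max_{x\in\FF_q}\big|\PP(X=x)-q^{-1}\big|. \]
All implied constants below are absolute.

\begin{thm}\label{thm:single}
For all $n\ge1$ and $k\ge1$,
\[ \Delta\big(\Tr(g^k)\big)\ll\frac{1+\sqrt{\log_q k}}{n}. \]
Thus, if $q$ is fixed and $k=k(n)$ satisfies $\log k=o(n^2)$, then $\Tr(g^k)$ converges in law to a uniform element of $\FF_q$ as $n\to\infty$.
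\end{thm}

As noted in \cite{GK}, the hypothesis cannot be relaxed to $\log k=O(n^2)$: the exponent $k=|\glnq|\le q^{n^2}$ makes $g^k$ the identity.

The other two theorems on traces in \cite{GK} each take a few more lines. The first is a quantitative form of \cite[Thm.~1.2]{GK}, and gives equidistribution of linear combinations when $\log k=o(n)$. It is the only result here for which we need Weil's bound.

\begin{thm}\label{thm:comb}
Let $n,k\ge1$ with $\gcd(k,q)=1$. For any $a_1,\ldots,a_k\in\FF_q$ with $a_k\ne0$,
\[ \Delta\bigg(\sum_{i=1}^k a_i\Tr(g^i)\bigg)\ll\frac{1+\log_q k}{n}. \]
\end{thm}

The second contains the arithmetic criterion \cite[Thm.~1.3]{GK}, where the sum below is further restricted to $d>12\log_q n$.

\begin{thm}\label{thm:crit}
For all $n\ge1$ and $k\ge1$,
\begin{equation}\label{eq:crit}
\Delta\big(\Tr(g^k)\big)\ll\exp\bigg(-\sum_{\substack{1\le d\le n\\ \gcd(k,q^d-1)<q^{d/3}}}\frac1d\bigg).
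\end{equation}
\end{thm}

\subsection{Character sums of high conductor}

Let $\Mnq$ be the set of monic polynomials of degree $n$ in $\FF_q[T]$, and let $\psi$ be a nontrivial additive character of $\FF_q$. If $f\in\Mnq$ has roots $\lambda_1,\ldots,\lambda_n$, listed with multiplicity, put $\chi_{k,\psi}(f):=\psi(\sum_i\lambda_i^{-k})$ when $f(0)\neq0$, and $\chi_{k,\psi}(f):=0$ otherwise. This is a Dirichlet character modulo $T^{k+1}$ \cite[\S2.1]{GK}, although we never use that fact.

\begin{thm}\label{thm:canc}
For all $n\ge1$ and $k\ge1$,
\[ q^{-n}\sum_{f\in\Mnq}\chi_{k,\psi}(f)\ll\frac{1+\sqrt{\log_q k}}{n}. \]
\end{thm}

This is \cite[Thm.~1.5]{GK}, except that the numerator there has an additional term $\log_q n$. In \cite{GK} the result on matrices is deduced from the result on character sums. Here both are read off from one inequality, Proposition~\ref{prop:red}.

\subsection{Comparison with earlier work}

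The only earlier proof of equidistribution in the range $\log k=o(n^2)$ that we know of is the one in \cite{GK}. We keep its central idea: in degree $d$ the exponent $k$ matters only through $\gcd(k,q^d-1)$, and the logarithm of this gcd is small on average over $d$. We also keep its threshold $q^{d/3}$. The argument around this idea changes in four ways.

\begin{enumerate}
\item Following Montgomery and Vaughan \cite{MV} and Bhowmick and L\^e \cite{BL}, the character sum is split in \cite{GK} according to the degrees of prime factors. One part is handled by a majorant and the other by a sieve bound \cite[Lems.~3.4 and 3.5]{GK}. We do not split the sum, and Lemma~\ref{lem:coef} replaces both estimates. Its proof is the device of Hall \cite{Hall} and Halberstam and Richert \cite{HR}, applied to the standard recurrence for mean values in $\FF_q[T]$ (see \cite{GHS}). That device also underlies the sieve bound in \cite{GK}. The saving comes from applying it to the oscillating sum itself.

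\item The average of $\log\gcd(k,q^d-1)$ is estimated in \cite[Lems.~3.6 and 3.7]{GK} by factoring $q^d-1$ into cyclotomic values and classifying the values divisible by a given prime. We use instead one divisibility relation for a block of consecutive $d$ (Lemma~\ref{lem:block}). It is proved by discarding, for each prime, the term most divisible by that prime. This is Erd\H{o}s's argument for products of consecutive integers; see \cite{ES}.

\item The sums over primes are bounded in \cite[Cor.~3.9]{GK} by identifying $\chi_{k,\psi}$ as a Dirichlet character, lowering its conductor by a symmetry, and applying the Riemann hypothesis for curves. They are sums of an additive character over a multiplicative subgroup, so the classical second moment argument suffices (Lemma~\ref{lem:gauss}).

\item The passage from matrices to polynomials rests on a convolution identity \cite[Lem.~2.3]{GK}, equivalent to a factorization of Gorodetsky and Rodgers \cite[\S3]{GR}. Those papers derive it from the enumeration of Reiner \cite{Reiner} and Gerstenhaber \cite{Ger}. We prove it directly (Lemma~\ref{lem:count}), using the block form familiar from Krylov's method for computing characteristic polynomials.
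\end{enumerate}

\subsection{Structure of the paper}

Let $b_d$ be the average of $\psi(\Tr_{\FF_{q^d}/\FF_q}(x^k))$ over $x\in\FF_{q^d}^{\times}$. In Section~\ref{sec:red} we show that
\[ \big|\EE\,\psi(\Tr(g^k))\big|\le\frac1n\exp\bigg(\sum_{d=1}^n\frac{|b_d|}{d}\bigg). \]
In Section~\ref{sec:main} we show that the terms with $d>1+\sqrt{\log_q k}$ contribute $O(1)$ to the sum on the right. The trivial bound $|b_d|\le1$ for the other terms then gives Theorem~\ref{thm:single}, and Theorem~\ref{thm:canc} comes with it. Section~\ref{sec:rest} treats Theorems~\ref{thm:comb} and \ref{thm:crit}.

\section{Reduction to sums over finite fields}\label{sec:red}

If $X$ takes values in $\FF_q$, Fourier inversion gives $\PP(X=x)-q^{-1}=q^{-1}\sum_{\psi\neq1}\psi(-x)\,\EE\,\psi(X)$, where $\psi$ runs over the nontrivial additive characters. Hence
\begin{equation}\label{eq:fourier}
\Delta(X)\le\max_{\psi\ne1}|\EE\,\psi(X)|.
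\end{equation}
From now on we fix a nontrivial $\psi$ and a Laurent polynomial $F\in\FF_q[T,T^{-1}]$. The main cases are $F=T^k$ and $F=T^{-k}$. For $f\in\Mnq$ with roots $\lambda_1,\ldots,\lambda_n$, let
\[ \alpha(f):=\begin{cases}\psi\big(F(\lambda_1)+\cdots+F(\lambda_n)\big)&\text{if }f(0)\ne0,\\ 0&\text{if }f(0)=0.\end{cases} \]
The argument of $\psi$ lies in $\FF_q$ because the Frobenius map permutes the roots. The function $\alpha$ is completely multiplicative, and $\alpha(\det(TI_n-g))=\psi(\Tr F(g))$.

Write $\psi_d:=\psi\circ\Tr_{\FF_{q^d}/\FF_q}$. This is a nontrivial additive character of $\FF_{q^d}$, since the field trace is surjective. Define
\[ G_n:=\EE_{g\in\glnq}\,\psi(\Tr F(g)),\qquad S_n:=\sum_{f\in\Mnq}\alpha(f),\qquad b_d:=\frac{1}{q^d-1}\sum_{x\in\FF_{q^d}^{\times}}\psi_d(F(x)). \]
We regard $\GL_0(\FF_q)$ as the trivial group, so that $G_0=S_0=1$. Note that $|b_d|\le1$.

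\begin{prop}\label{prop:red}
For every $n\ge1$,
\[ \max\big\{|G_n|,\ q^{-n}|S_n|\big\}\le\frac1n\exp\bigg(\sum_{d=1}^n\frac{|b_d|}{d}\bigg). \]
\end{prop}

\subsection{A double count}

\begin{lem}\label{lem:count}
For every $n\ge0$ we have $q^nG_n=\sum_{j=0}^nS_jG_{n-j}$.
\end{lem}

\begin{proof}
The sum of $\alpha(\det(TI_n-g))$ over all pairs $(g,v)\in\glnq\times\FF_q^n$ is $q^n|\glnq|G_n$. We group the pairs according to the longest linearly independent sequence of the form $(v,gv,\ldots,g^{j-1}v)$, which is empty if $v=0$.

Fix a linearly independent sequence $(v_1,\ldots,v_j)$ and extend it to a basis. For the pairs in the corresponding group, $v$ is determined, and the conditions on $g$ are that it preserves the span of the $v_i$ and sends $v_i$ to $v_{i+1}$ for $1\le i<j$. So in this basis $g$ runs exactly once over the matrices
\[ \begin{pmatrix}C_f&B\\0&h\end{pmatrix}, \]
where $C_f$ is the companion matrix of any $f\in\mathcal{M}_{j,q}$ with $f(0)\ne0$, the block $B$ is any $j\times(n-j)$ matrix, and $h\in\GL_{n-j}(\FF_q)$. Such a matrix has characteristic polynomial $f\cdot\det(TI_{n-j}-h)$. The group therefore contributes
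\[ q^{j(n-j)}\,|\GL_{n-j}(\FF_q)|\,S_jG_{n-j}=S_jG_{n-j}\prod_{i=j}^{n-1}(q^n-q^i). \]
There are $\prod_{i=0}^{j-1}(q^n-q^i)$ linearly independent sequences of length $j$, so together they contribute $|\glnq|S_jG_{n-j}$. Now sum over $j$.
\end{proof}

\subsection{A coefficient estimate}

\begin{lem}\label{lem:coef}
Suppose that $\sum_{n\ge0}c_nu^n=\exp(\sum_{d\ge1}\theta_du^d/d)$ in $\CC[[u]]$, with $|\theta_d|\le1$ for all $d$. Then, for $n\ge1$,
\[ |c_n|\le\frac1n\exp\bigg(\sum_{d=1}^n\frac{|\theta_d|}{d}\bigg). \]
\end{lem}

\begin{proof}
Differentiation gives $nc_n=\sum_{d=1}^n\theta_dc_{n-d}$, so $n|c_n|\le\sum_{j<n}|c_j|$. For $j<n$, the number $|c_j|$ is at most the coefficient of $u^j$ in the entire function $\exp(\sum_{d=1}^n|\theta_d|u^d/d)$. The coefficients of this function are nonnegative, and their sum is its value at $u=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:red}}

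Consider the formal power series $L(u):=\sum_{n\ge0}S_nu^n$ and $G(u):=\sum_{n\ge0}G_nu^n$. By unique factorization, $L(u)=\prod_P(1-\alpha(P)u^{\deg P})^{-1}$, where $P$ runs over the monic irreducible polynomials other than $T$. Therefore
\[ \log L(u)=\sum_{d\ge1}\frac{u^d}{d}\sum_{\deg P\mid d}(\deg P)\,\alpha\big(P^{d/\deg P}\big). \]
The polynomials $P$ in the inner sum are the minimal polynomials of the elements $x\in\FF_{q^d}^{\times}$, and each arises from $\deg P$ such elements. If $x$ has minimal polynomial $P$, then the roots of $P^{d/\deg P}$ are $x,x^q,\ldots,x^{q^{d-1}}$, and so $\alpha(P^{d/\deg P})=\psi_d(F(x))$. Thus the inner sum equals $(q^d-1)b_d$.

Lemma~\ref{lem:count} says that $G(qu)=L(u)G(u)$, that is, $\log L(u)=\log G(qu)-\log G(u)$. So the coefficient of $u^d$ in $\log L(u)$ is $q^d-1$ times the one in $\log G(u)$. We obtain
\begin{equation}\label{eq:gen}
G(u)=\exp\bigg(\sum_{d\ge1}b_d\frac{u^d}{d}\bigg),\qquad L(u/q)=\exp\bigg(\sum_{d\ge1}(1-q^{-d})\,b_d\frac{u^d}{d}\bigg).
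\end{equation}
Apply Lemma~\ref{lem:coef} to each of these series. \qed

\section{Proof of Theorems \ref{thm:single} and \ref{thm:canc}}\label{sec:main}

In this section $F$ is $T^k$ or $T^{-k}$, and we write
\[ \delta_d:=\gcd(k,q^d-1). \]

\subsection{Sums over a subgroup}

\begin{lem}\label{lem:gauss}
For every $d\ge1$ we have $|b_d|\le2\delta_dq^{-d/2}$.
\end{lem}

\begin{proof}
The map $x\mapsto F(x)$ is a homomorphism from the cyclic group $\FF_{q^d}^{\times}$ onto its subgroup $H$ of order $(q^d-1)/\delta_d$. For $c\in\FF_{q^d}$ put $W(c):=\sum_{y\in H}\psi_d(cy)$. Then $b_d=W(1)/|H|$, and $W(c)=W(1)$ for all $c\in H$. By Parseval's identity,
\[ |H|\,|W(1)|^2\le\sum_{c\in\FF_{q^d}}|W(c)|^2=q^d|H|. \]
Hence $|b_d|\le q^{d/2}/|H|\le2\delta_dq^{-d/2}$.
\end{proof}

\subsection{Bound on a \texorpdfstring{$\gcd$}{gcd} product}

\begin{lem}\label{lem:block}
Let $I$ be a set of $M$ consecutive positive integers. Then
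\[ \prod_{d\in I}\delta_d\quad\text{divides}\quad k\prod_{i=1}^{M-1}(q^i-1)^2. \]
In particular, $\sum_{d\in I}\log_q\delta_d\le\log_qk+M^2$.
\end{lem}

\begin{proof}
Fix a prime $p$, and let $\nu_p$ be the $p$-adic valuation. Choose $e\in I$ for which $\nu_p(\delta_e)$ is largest. Since $\delta_e\mid k$, we have $\nu_p(\delta_e)\le\nu_p(k)$. For any other $d\in I$, both $q^d$ and $q^e$ are congruent to $1$ modulo $p^{\nu_p(\delta_d)}$, and hence so is $q^{|d-e|}$. As $d$ runs over $I\setminus\{e\}$, the distance $|d-e|$ lies in $\{1,\ldots,M-1\}$ and takes each value at most twice. Therefore
\[ \sum_{d\in I}\nu_p(\delta_d)\le\nu_p(k)+2\sum_{i=1}^{M-1}\nu_p(q^i-1). \]
This proves the divisibility. The inequality follows because $2\sum_{i=1}^{M-1}i\le M^2$.
\end{proof}

\subsection{Conclusion of the proof}

If $\delta_d<q^{d/3}$, then $|b_d|\le2q^{-d/6}$ by Lemma~\ref{lem:gauss}. Otherwise $|b_d|\le1\le3(\log_q\delta_d)/d$. In both cases
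\[ |b_d|\le2q^{-d/6}+\frac{3\log_q\delta_d}{d}. \]
Let $M:=\lfloor\sqrt{\log_qk}\rfloor+1$, so that $\log_qk\le M^2$. Divide the integers $d>M$ into the blocks $jM<d\le(j+1)M$, where $j\ge1$. By Lemma~\ref{lem:block}, the sum of $\log_q\delta_d$ over each block is at most $2M^2$. Using $|b_d|\le1$ for $d\le M$, we find that
\[ \sum_{d\ge1}\frac{|b_d|}{d}\le\sum_{d=1}^{M}\frac1d+2\sum_{d\ge1}q^{-d/6}+3\sum_{j\ge1}\frac{2M^2}{(jM)^2}=\log M+O(1). \]
Proposition~\ref{prop:red} now shows that $G_n$ and $q^{-n}S_n$ are both $O(M/n)$. For $F=T^k$, the bound on $G_n$ and \eqref{eq:fourier} give Theorem~\ref{thm:single}. For $F=T^{-k}$ we have $\alpha=\chi_{k,\psi}$, and the bound on $q^{-n}S_n$ is Theorem~\ref{thm:canc}. \qed

\section{Proof of Theorems \ref{thm:comb} and \ref{thm:crit}}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:comb}}

Take $F=\sum_{i=1}^ka_iT^i$. Weil's bound \cite{Weil} (see also \cite[Thm.~5.38]{LN}) states that $|\sum_{x\in\FF_Q}\eta(R(x))|\le(k-1)\sqrt Q$ for every nontrivial additive character $\eta$ of a finite field $\FF_Q$ and every $R\in\FF_Q[T]$ whose degree $k\ge1$ is coprime to $Q$. We apply it with $Q=q^d$, $\eta=\psi_d$ and $R=F$. After removing the term $x=0$, it gives
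\[ |b_d|\le\frac{kq^{d/2}}{q^d-1}\le2kq^{-d/2}. \]
Let $M:=\lfloor2\log_qk\rfloor+1$, so that $k\le q^{M/2}$. Then
\[ \sum_{d\ge1}\frac{|b_d|}{d}\le\sum_{d=1}^M\frac1d+2\sum_{d>M}q^{(M-d)/2}=\log M+O(1), \]
and the theorem follows from Proposition~\ref{prop:red} and \eqref{eq:fourier}. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

Take $F=T^k$. Lemma~\ref{lem:gauss} gives $|b_d|\le2q^{-d/6}$ when $\delta_d<q^{d/3}$, and we use $|b_d|\le1$ for the other $d$. Thus
\[ \sum_{d=1}^n\frac{|b_d|}{d}\le\log n-\sum_{\substack{1\le d\le n\\ \delta_d<q^{d/3}}}\frac1d+O(1). \]
Proposition~\ref{prop:red} and \eqref{eq:fourier} give \eqref{eq:crit}. \qed

\begin{remark}
With $F=T^{-k}$, the same argument bounds $q^{-n}\sum_{f\in\Mnq}\chi_{k,\psi}(f)$ by a constant times the right-hand side of \eqref{eq:crit}. This recovers \cite[Prop.~1.6]{GK}.
\end{remark}

\begin{remark}
Suppose that $F$ is a polynomial with $F(0)=0$, and let $\lambda_1,\ldots,\lambda_n$ be the roots of a uniformly random $f\in\Mnq$. Factoring out the power of $T$ in $f$ shows that $\EE\,\psi(\sum_iF(\lambda_i))$ is the coefficient of $u^n$ in $L(u/q)/(1-u/q)$. By \eqref{eq:gen}, Lemma~\ref{lem:coef} applies to this series with $\theta_d=(1-q^{-d})b_d+q^{-d}$, and gives at most twice the bound in Proposition~\ref{prop:red}. So Theorems~\ref{thm:single}--\ref{thm:crit} remain true with $\sum_i\lambda_i^j$ in place of each $\Tr(g^j)$. This recovers the result on symmetric functions in \cite[Thm.~1.4]{GK}.
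\end{remark}

\begin{thebibliography}{99}

\bibitem{BL}
A.~Bhowmick and T.~H. L\^e.
\newblock On primitive elements in finite fields of low characteristic.
\newblock {\em Finite Fields Appl.}, 35:64--77, 2015.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge.
\newblock The product of consecutive integers is never a power.
\newblock {\em Illinois J. Math.}, 19(2):292--301, 1975.

\bibitem{Ger}
M.~Gerstenhaber.
\newblock On the number of nilpotent matrices with coefficients in a finite field.
\newblock {\em Illinois J. Math.}, 5:330--333, 1961.

\bibitem{GK}
O.~Gorodetsky and V.~Kovaleva.
\newblock Equidistribution of high traces of random matrices over finite fields and cancellation in character sums of high conductor.
\newblock {\em Bull. Lond. Math. Soc.}, 56, 2024.
\newblock Numbering as in arXiv:2307.01344.

\bibitem{GR}
O.~Gorodetsky and B.~Rodgers.
\newblock Traces of powers of matrices over finite fields.
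\newblock {\em Trans. Amer. Math. Soc.}, 374, 2021.
\newblock arXiv:1909.03666.

\bibitem{GHS}
A.~Granville, A.~J. Harper, and K.~Soundararajan.
\newblock Mean values of multiplicative functions over function fields.
\newblock {\em Res. Number Theory}, 1, 2015.
\newblock arXiv:1504.05409.

\bibitem{HR}
H.~Halberstam and H.-E. Richert.
\newblock On a result of R.~R. Hall.
\newblock {\em J. Number Theory}, 11:76--89, 1979.

\bibitem{Hall}
R.~R. Hall.
\newblock Halving an estimate obtained from Selberg's upper bound method.
\newblock {\em Acta Arith.}, 25:347--351, 1974.

\bibitem{LN}
R.~Lidl and H.~Niederreiter.
\newblock {\em Finite Fields}.
\newblock Cambridge University Press, second edition, 1997.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock Exponential sums with multiplicative coefficients.
\newblock {\em Invent. Math.}, 43:69--82, 1977.

\bibitem{Reiner}
I.~Reiner.
\newblock On the number of matrices with given characteristic polynomial.
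\newblock {\em Illinois J. Math.}, 5:324--329, 1961.

\bibitem{Weil}
A.~Weil.
\newblock On some exponential sums.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 34:204--207, 1948.

\end{thebibliography}

\end{document}
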